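# A Dichotomy for All Matroid Freeness Properties and the Exact Reach of Matroid Homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bhattacharyya, Grigorescu, Nordström and Xie proved a dichotomy for monotone matroid freeness properties and for certain non-monotone ones. Given two such properties, either the first is contained in the second or it has members far from the second, and a labeled matroid homomorphism decides which case occurs. They asked whether the dichotomy holds in general, and how far the homomorphism criterion extends.

We prove the dichotomy for all matroid freeness properties, over every finite field $\mathbb F_q$ and every finite range. The separation is at least $q^{-r}$ when the second constraint has rank $r$, and this constant is optimal. For Boolean functions on the hypercube, we determine exactly which constraints satisfy the homomorphism criterion against all others: they are those that map homomorphically to the direct sum of their two label classes. The same classification holds within graphic matroids. Finally, we show that containment of matroid freeness properties is coNEXP-complete, even for graphic matroids. Hence, unconditionally, no criterion with short, efficiently checkable witnesses can take the place of homomorphisms.

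## 1 Introduction

A property tester reads a few values of a function and must distinguish the members of a property from the functions far from it. Two properties whose members approximate each other therefore pose the same testing problem, however different their definitions look. To understand what a general testability theorem says, one also needs to know when the properties it covers are really different.

### 1.1 Matroid Freeness Properties and Their Semantics

Throughout, $\mathbb F=\mathbb F_q$ is a finite field and $\mathcal R$ is a finite set with at least two elements. The *Boolean case* is $\mathbb F=\mathbb F_2$ and $\mathcal R=\{0,1\}$.

**Definition 1.1 (Matroid freeness).** A *constraint* is a finite set $M$ of nonzero vectors over $\mathbb F$ with a labeling $\sigma:M\to\mathcal R$. Its span is denoted $V_M$, and its *rank* is $\dim V_M$. A function $f:\mathbb F^n\to\mathcal R$ *contains* $(M,\sigma)$ at a linear map $L:V_M\to\mathbb F^n$ if $f(Lv)=\sigma(v)$ for all $v\in M$. If there is no such map, $f$ is $(M,\sigma)$-*free*.

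We usually suppress $\sigma$ and write $\mathrm{Free}(M)$ for the set of $M$-free functions. For a possibly infinite collection $\mathbb M$ of constraints, put $\mathrm{Free}(\mathbb M)=\bigcap_{M\in\mathbb M}\mathrm{Free}(M)$. These are the *matroid freeness properties*. Their testability was studied in [BCSX09, BGS10], and over prime fields all of them are testable by a theorem of Tidor and Zhao [TZ19].

**Definition 1.2 (Labeled matroid homomorphism [BGNX10]).** A *homomorphism* from $M$ to $N$ is a linear map $V_M\to V_N$ sending each element of $M$ to an element of $N$ with the same label. It need not be injective. We write $M\hookrightarrow N$ if one exists.

A homomorphism from $M$ to $N$ gives $\mathrm{Free}(M)\subseteq\mathrm{Free}(N)$. Building on [BCSX09], Bhattacharyya, Grigorescu, Nordström and Xie [BGNX10, Theorems 3.6 and 3.7] proved a strong converse in two cases. In the first, all labels of $M$ are $1$. In the second, $M$ is a complete graph whose $0$-labeled edges form a spanning star, and $N$ has a related special form. In both cases, if there is no homomorphism, then there are $M$-free functions in arbitrarily high dimension at constant distance from $\mathrm{Free}(N)$.

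They asked whether containment and constant separation are always the only two possibilities, and in what generality homomorphisms distinguish between them. We know of no later progress on these questions. Some limit to the homomorphism criterion is implicit in [BCSX09]: cycles with nonconstant labelings define only finitely many properties, whereas an odd cycle has no homomorphism to a longer one. The problem is to locate that limit.

There is a parallel with containment of conjunctive queries with negation in database theory. There too, homomorphisms must be replaced by a test over completions (see [LM07]). That containment problem is coNEXP-complete [GKNS16], and classes of queries for which homomorphisms suffice are studied in [Ori26]. Those results concern relational structures, whereas we have a single labeling of a vector space. Our use of completions follows the same idea.

### 1.2 Summary of Our Results

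A *completion* of $N$ is a function $V_N\to\mathcal R$ that extends the labeling of $N$. Our first result removes all structural hypotheses from the dichotomy of [BGNX10].

**Theorem 1.3 (First main theorem).** *Let $\mathbb M$ and $\mathbb N$ be arbitrary collections of constraints.*

1. *If no member of $\mathbb N$ has an $\mathbb M$-free completion, then $\mathrm{Free}(\mathbb M)\subseteq\mathrm{Free}(\mathbb N)$.*
2. *If a member of $\mathbb N$ of rank $r$ has an $\mathbb M$-free completion, then for every $n\ge r$ some $\mathbb M$-free function on $\mathbb F^n$ is $q^{-r}$-far from $\mathrm{Free}(\mathbb N)$.*

*For every $q$ and every $r\ge3$, the constant $q^{-r}$ is optimal, already for $\mathcal R=\{0,1\}$ and two single constraints.*

The proof of the dichotomy itself is short. Most of our work concerns homomorphisms. Call a constraint $M$ *exact* if, for every $N$,

$$\mathrm{Free}(M)\subseteq\mathrm{Free}(N)\iff M\hookrightarrow N. \tag{1.1}$$

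Monotone constraints are exact by [BGNX10, Theorem 3.6]. We show that in the Boolean case, complementing labels and taking direct sums produce all other examples, up to homomorphic equivalence. Write $M_c$ for the set of elements of $M$ labeled $c$. The direct sum $M_0\oplus M_1$ places the two classes in independent subspaces.

**Theorem 1.4 (Second main theorem).** *In the Boolean case, $M$ is exact if and only if $M\hookrightarrow M_0\oplus M_1$. If $M$ is graphic and not exact, then (1.1) fails for some graphic $N$.*

In particular, no complete graph with a nonconstant labeling is exact. We also show that the classification does not carry over to larger fields or to three labels.

One might hope that some other simple witness characterizes containment. Our third result rules this out. Constraints are given as lists of labeled vectors.

**Theorem 1.5 (Third main theorem).** *In the Boolean case, deciding whether $\mathrm{Free}(M)\subseteq\mathrm{Free}(N)$ is coNEXP-complete, even if $M$ is graphic and $N$ is a labeled complete graph. Deciding whether two graphic constraints define the same property is also coNEXP-complete. Neither problem is in NP.*

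We also settle two smaller questions from [BGNX10]. Two labeled complete graphs can define the same property with no homomorphism in either direction (Proposition 4.6). The remaining layers of the hierarchy constructed there do contain functions far from low-degree polynomials (Proposition 3.5).

### 1.3 Organization of This Paper

Section 2 collects notation and basic facts. Sections 3, 4 and 5 prove the three main theorems in order. Section 6 discusses what remains open.

## 2 Preliminaries

The distance between two functions on the same domain is the fraction of points where they differ. A function is *$\delta$-far* from a property if its distance from every member on the same domain is at least $\delta$. We allow any finite-dimensional vector space as a domain.

We say that $N$ *forces* $M$ if every function containing $N$ contains $M$. This is another way of writing $\mathrm{Free}(M)\subseteq\mathrm{Free}(N)$.

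**Observation 2.1.**

1. *If $f\circ L$ contains $M$ for a linear map $L$, then so does $f$. The converse holds if $L$ is surjective.*
2. *If $M\hookrightarrow N$, then $N$ forces $M$.*
3. *A function contains $M\oplus M'$ if and only if it contains both summands. Likewise, $M\oplus M'\hookrightarrow N$ if and only if both summands map to $N$.*
4. *Let $U\supseteq V_N$ be a vector space. Then $N$ forces $M$ if and only if every function on $U$ extending the labeling of $N$ contains $M$.*

*Proof.* The first three items follow by composing, lifting and adding linear maps. For the fourth, every such extension contains $N$. Conversely, if $f$ contains $N$ at $L$, extend $L$ linearly to $U$ and apply the first item to $f\circ L$. □

Over $\mathbb F_2$, an edge-labeled simple graph gives a *graphic* constraint, with the vector $e_u+e_v$ for each edge $uv$. A function $f$ contains this constraint exactly when there is a *placement* $v\mapsto p_v$ of the vertices such that $f(p_u+p_v)$ is the label of $uv$ for every edge. Translates of placements are placements.

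A *circuit* is a minimal dependent set. The relation "equal or in a common circuit" is an equivalence relation. Its classes are the *components*, and a matroid is the direct sum of its components. Graphic matroids are closed under restrictions, direct sums and 2-sums. See [Oxl11] for these facts.

The following lemma is a version of [BGNX10, Claim 4.3].

**Lemma 2.2.** *Any $j\ge5$ points of $\mathbb F_2^m$ at pairwise Hamming distance two have the form $z+e_{i_1},\dots,z+e_{i_j}$ with distinct indices. The point $z$ is the coordinatewise majority of any three of them.*

*Proof.* Translate one point to $0$. The others become at least four distinct, pairwise intersecting sets of size two, so they share an element $i$. Take $z=e_i$. The last assertion holds because three distinct unit vectors have majority $0$. □

## 3 The Dichotomy for All Matroid Freeness Properties

### 3.1 Blowing Up a Completion

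The separating functions of [BGNX10] fill the unlabeled nonzero points with one padding value. We instead start from an arbitrary completion. The averaging argument we need is that of [BCSX09, Claim 5.1] and [BGNX10, Lemma 3.5].

**Lemma 3.1.** *Let $h:\mathbb F^r\to\mathcal R$, and let $\pi:\mathbb F^r\times\mathbb F^{n-r}\to\mathbb F^r$ be the projection. If $\mathrm{dist}(g,h\circ\pi)<q^{-r}$, then there is a linear map $L$ with $g(Ly)=h(y)$ for all $y\ne0$.*

*Proof.* Put $Ly=(y,Ty)$, where $T:\mathbb F^r\to\mathbb F^{n-r}$ is a uniformly random linear map. For $y\ne0$, the point $Ly$ is uniform in $\pi^{-1}(y)$. The expected number of nonzero $y$ with $g(Ly)\ne h(y)$ is therefore at most $q^r\,\mathrm{dist}(g,h\circ\pi)<1$. □

*Proof of items 1 and 2 of Theorem 1.3.* If an $\mathbb M$-free function $f$ contains $N\in\mathbb N$ at $L$, then $f\circ L$ is an $\mathbb M$-free completion of $N$. This proves item 1.

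For item 2, let $h$ be an $\mathbb M$-free completion of $N$, and identify $V_N$ with $\mathbb F^r$. Then $h\circ\pi$ is $\mathbb M$-free. Since $0\notin N$, Lemma 3.1 shows that every function at distance less than $q^{-r}$ from $h\circ\pi$ contains $N$. □

The dichotomy does not extend to all linear-invariant properties. Boolean functions with support of even size are closed under composition with every linear map $\mathbb F_2^n\to\mathbb F_2^n$. They form a proper subset of all functions, but every function is within one changed value of this subset.

### 3.2 Products and the Optimal Constant

We use the standard product construction from the theory of homomorphisms [HN04]. Let $h_i:V_i\to\mathcal R$ be finitely many functions that do not all agree at the origin. Their *product* $\Pi$ consists of the vectors $(x_i)\in\bigoplus V_i$ for which all values $h_i(x_i)$ are equal, labeled by that common value. It omits the zero vector, so it is a constraint. Considering each coordinate separately gives

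$$M\hookrightarrow\Pi\iff\text{every }h_i\text{ contains }M. \tag{3.1}$$

In particular, every $h_i$ contains $\Pi$.

A first consequence is that the homomorphism criterion always holds after a change of representation, although the new representation may be very large.

**Proposition 3.2.** *Let $\widehat N$ be the product of all completions of $N$. Then $\mathrm{Free}(\widehat N)=\mathrm{Free}(N)$. For every $M$, we have $\mathrm{Free}(M)\subseteq\mathrm{Free}(N)$ if and only if $M\hookrightarrow\widehat N$.*

*Proof.* The second statement follows from (3.1) and Observation 2.1. Taking $M=N$ gives $N\hookrightarrow\widehat N$, so $\widehat N$ forces $N$. Taking $M=\widehat N$ shows that $N$ forces $\widehat N$. □

Products also give extremal examples. The *dimension* of a function $f$ is the least $d$ such that $f$ factors through a linear map to $\mathbb F^d$. Equivalently, it is the codimension of the subspace

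$$K(f)=\{u: f(x+\lambda u)=f(x)\text{ for all }x\text{ and all }\lambda\in\mathbb F\}.$$

**Lemma 3.3.** *Let $\mathcal R=\{0,1\}$. For every $r$ there is a single constraint $M$ such that the $M$-free functions are exactly those of dimension at most $r$.*

*Proof.* Put $s=r+1+q^{r+1}$. Let $M$ be the product of all functions $h_i:\mathbb F^s\to\{0,1\}$ of dimension greater than $r$. This family is nonempty and closed under complementation, so the product is defined.

Suppose $f$ has dimension greater than $r$. Choose an $(r+1)$-dimensional subspace $W$ with $W\cap K(f)=0$. For each nonzero $u\in W$, choose $x_u$ such that $f$ is nonconstant on $x_u+\mathbb Fu$. The span of $W$ and the points $x_u$ has dimension at most $s$, and the restriction $f'$ of $f$ to this span satisfies $W\cap K(f')=0$. Composing $f'$ with a surjection from $\mathbb F^s$ gives one of the $h_i$. Hence $f$ contains $M$.

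Conversely, suppose a function of dimension at most $r$ contains $M$. Then some $h:\mathbb F^r\to\{0,1\}$ contains $M$ at a map $L$. Extend $L$ to the whole direct sum and write $L((x_i))=\sum_iL_ix_i$. No $h_i$ factors through $L_i$, so there are $x_i,x_i'$ with

$$L_ix_i=L_ix_i',\qquad h_i(x_i)=0,\qquad h_i(x_i')=1.$$

The elements $(x_i)$ and $(x_i')$ of $M$ have different labels and the same image under $L$, a contradiction. □

The next proposition completes the proof of Theorem 1.3.

**Proposition 3.4.** *Let $r\ge3$, and take $M$ from Lemma 3.3. Let $N=\mathbb F^r\setminus\{0\}$, with label $1$ on $e_1,e_2,e_3$ and label $0$ elsewhere. Then $\mathrm{Free}(M)\not\subseteq\mathrm{Free}(N)$, but every $M$-free function has distance at most $q^{-r}$ from $\mathrm{Free}(N)$.*

*Proof.* Both completions of $N$ are $M$-free, so containment fails. The support of either completion consists of three or four affinely independent points. Such a set is not a union of parallel lines, so both completions have dimension exactly $r$. Consequently, a function on $\mathbb F^r$ can contain $N$ only at an invertible map, and it then has exactly three ones outside the origin.

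Suppose an $M$-free function $f$ contains $N$. Then $f$ has dimension exactly $r$, so $f=h\circ\pi$, where $\pi$ maps onto $\mathbb F^r$ and $h$ contains $N$. Change one of the three ones of $h$ outside the origin to zero, obtaining $h'$. The function $h'\circ\pi$ is $N$-free and has distance $q^{-r}$ from $f$. □

### 3.3 An Application to the Complete Graph Hierarchies

In the Boolean case, let $\mathcal A_d$ be freeness from $K_d$ with all edges labeled $1$. Let $\mathcal B_d$ be freeness from $K_d$ with the edges at one vertex labeled $0$ and all others labeled $1$. It was left open in [BGNX10, Section 5] whether $\mathcal B_{d+1}\setminus(\mathcal A_d\cup\mathcal B_d)$ has members far from low-degree polynomials.

**Proposition 3.5.** *For every $d\ge4$ and all large $n$, some $f\in\mathcal B_{d+1}$ on $\mathbb F_2^n$ is $2^{-d-3}$-far from $\mathcal A_d\cup\mathcal B_d$ and from all polynomials of degree at most $n/3$.*

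*Proof.* Let $h:\mathbb F_2^d\to\{0,1\}$ vanish exactly at $0,e_1,\dots,e_{d-1}$. The placements $(e_1,\dots,e_d)$ and $(0,e_1,\dots,e_{d-1})$ violate $\mathcal A_d$ and $\mathcal B_d$, respectively, and send no edge to $0$. By Lemma 3.1, $h\circ\pi$ is $2^{-d}$-far from both properties.

Let $Z$ be half of the fiber $\pi^{-1}(e_2)$. Obtain $f$ from $h\circ\pi$ by choosing independent uniform values on $Z$. Then $f$ is $2^{-d-1}$-far from both properties.

A violation of $\mathcal B_{d+1}$ consists of $d$ zeros of $f$ whose pairwise sums are all ones. No two can share a fiber, since $f$ vanishes on $\pi^{-1}(0)$. So they occupy all $d$ fibers over the zeros of $h$. But then the points over $0$ and $e_1$ sum to a zero of $f$. Thus $f\in\mathcal B_{d+1}$.

By Hoeffding's inequality, $f$ agrees with a fixed polynomial on more than three quarters of $Z$ with probability at most $e^{-|Z|/8}$. There are $2^{o(2^n)}$ polynomials of degree at most $n/3$, so a union bound finishes the proof. □

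## 4 The Exact Reach of Labeled Matroid Homomorphisms

We work in the Boolean case unless stated otherwise.

### 4.1 The High-Level Idea

One direction of Theorem 1.4 is the padding argument of [BGNX10]. Suppose $M\hookrightarrow M_0\oplus M_1$ and $M\not\hookrightarrow N$. Then $M_c\not\hookrightarrow N$ for some $c$. Complete $N$ by giving every unlabeled point, including the origin, the value $1-c$. This completion is $M_c$-free and hence $M$-free. So $M$ is exact.

The other direction passes through the following condition:

$$M_0\cap V_{M_1}=\emptyset\quad\text{and}\quad M_1\cap V_{M_0}=\emptyset. \tag{4.1}$$

Let $\mathcal C$ be either the class of all constraints or the class of graphic constraints, and let $M\in\mathcal C$.

**Lemma 4.1.** *If $M\hookrightarrow N$ for every $N\in\mathcal C$ that forces $M$, then $M$ satisfies (4.1).*

**Lemma 4.2.** *If $M$ satisfies (4.1), then there is an $N\in\mathcal C$ that forces $M$ and such that $M\hookrightarrow N$ implies $M\hookrightarrow M_0\oplus M_1$.*

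Together, the lemmas show that if (1.1) holds for all $N\in\mathcal C$, then $M\hookrightarrow M_0\oplus M_1$. This proves Theorem 1.4.

For the first lemma, we glue constraints along oppositely labeled elements. This preserves forcing and lowers a potential that counts short circuits. For the second, we arrange many copies of $M_0\oplus M_1$ so that any few are independent, while Ramsey theory finds $M$ in every completion.

### 4.2 Gluing and a Circuit Potential

Gluing oppositely labeled elements to force a case distinction is also used in database theory; see, for example, [GKK+22]. The difficulty here is that $M$ may map non-injectively into the glued constraint. We use the potential to control all such images.

*Proof of Lemma 4.1.* Put $k=|M|$ and $\varepsilon=2^{-k}$. For a constraint $S$ and $u\in S$, define

$$w_S(u)=\sum_{C\ni u}\varepsilon^{|C|},$$

where $C$ ranges over the circuits of $S$. Call a component *mixed* if it uses both labels. Let $\Psi(S)$ be the maximum of $w_S(u)$ over all elements of mixed components, and put $\Psi(S)=0$ if there are none. Then $\Psi(S)>0$ exactly when $S$ has a mixed component, and $S'\subseteq S$ implies $\Psi(S')\le\Psi(S)$.

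**Claim 4.3.** *Let $T\in\mathcal C$ consist of a single mixed component, with $|T|\le k$. Then some $T^\#\in\mathcal C$ forces $T$ and satisfies $\Psi(T^\#)<\Psi(T)$.*

Assume the claim for now. Among all $S\in\mathcal C$ with $|S|\le k$ and $M\hookrightarrow S$, choose one minimizing $\Psi$. There are finitely many up to isomorphism, and $M$ is one of them.

Suppose $\Psi(S)>0$. Replace every mixed component $T$ of $S$ by $T^\#$, and call the resulting direct sum $S^\#$. It forces $S$, hence $M$, and $\Psi(S^\#)<\Psi(S)$. By hypothesis, $M\hookrightarrow S^\#$. The image of $M$ belongs to $\mathcal C$, has at most $k$ elements, and has smaller potential than $S$. This is a contradiction.

Thus $S$ has no mixed component, so $V_{S_0}\cap V_{S_1}=0$. A homomorphism $M\hookrightarrow S$ would send any element violating (4.1) to a nonzero vector in this intersection. Hence (4.1) holds. □

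*Proof of Claim 4.3.* Choose $x\in T_0$ and $y\in T_1$. In the space

$$(V_T\oplus V_T)/\langle(x,y)\rangle,$$

the two copies of $V_T$ meet in $\{0,z\}$, where $z$ is the common image of $(x,0)$ and $(0,y)$. Let $T^\#$ consist of the first copy of $T\setminus\{x\}$ and the second copy of $T\setminus\{y\}$, with their labels. This is a 2-sum, so $T^\#\in\mathcal C$.

Consider any function on this space extending the labels. If its value at $z$ is $0$, it contains the first copy of $T$. Otherwise it contains the second. Thus $T^\#$ forces $T$.

Suppose a circuit of $T^\#$ meets the two sides in nonempty sets $A$ and $B$. Both sets are independent and have the same sum, which must be $z$. Hence $C=A\cup\{x\}$ and $C'=B\cup\{y\}$ are circuits of $T$, and $|A\cup B|=|C|+|C'|-2$. Every circuit has at least three elements, so

$$\theta:=\sum_{C'\ni y}\varepsilon^{|C'|-2}\le2^{k-1}\varepsilon<1.$$

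For $u$ on the first side, summing over circuits of $T$ gives

$$w_{T^\#}(u)\le\sum_{C\ni u,\ x\notin C}\varepsilon^{|C|}+\theta\sum_{C\ni u,x}\varepsilon^{|C|}<w_T(u).$$

The last inequality is strict because some circuit of $T$ contains both $u$ and $x$. The second side is symmetric, and the claim follows. □

### 4.3 A Sparse Ramsey Construction

We use the polynomial Hales–Jewett theorem of Bergelson and Leibman.

**Theorem 4.4 ([BL99]).** *For every nonempty finite set $A$ and positive integers $k,t$, there is an $n$ with the following property. For every $t$-coloring of the subsets of $[n]^k\times A$, there are a subset $a$ and a nonempty $\gamma\subseteq[n]$ such that $a$ is disjoint from $\gamma^k\times A$, and $a$ and all the sets $a\cup(\gamma^k\times\{\alpha\})$, $\alpha\in A$, have the same color.*

When $A$ is a finite vector space, let $\iota_\gamma(\alpha)\in A^{[n]^k}$ be the array equal to $\alpha$ on $\gamma^k$ and to $0$ elsewhere. Send a subset $a$ to the array whose entry at $j$ is $\sum_{(j,\alpha)\in a}\alpha$. Pulling back colorings along this map gives the form we need:

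> (PHJ) Every $t$-coloring of $A^{[n]^k}$ is constant on a coset of $\iota_\gamma(A)$ for some nonempty $\gamma\subseteq[n]$.

We also use Ramsey's theorem for graphs and the following consequence of [GR71]. For every $d$ there is an $m$ such that every two-coloring of $\mathbb F_2^m$ is constant on the nonzero vectors of some $d$-dimensional subspace.

*Proof of Lemma 4.2.* Put

$$k=\max(|M|,2),\qquad D=M_0\oplus M_1,\qquad E=V_{M_0}\oplus V_{M_1}.$$

For an integer $n$ chosen below, let $U=E^{[n]^k}$ and

$$N=\bigcup_{\emptyset\ne\gamma\subseteq[n]}\iota_\gamma(D)\subseteq U,$$

with labels copied from $D$.

*Local structure.* Any $k$ of the subspaces $\iota_\gamma(E)$ are independent. Indeed, suppose $\sum_{i=1}^j\iota_{\gamma_i}(a_i)=0$, where $1\le j\le k$, the $\gamma_i$ are distinct, and every $a_i$ is nonzero. We may assume that $\gamma_1$ is maximal under inclusion among them. Choose a tuple in $\gamma_1^k$ that includes an element of $\gamma_1\setminus\gamma_i$ for each $i>1$. The entry of the sum at this tuple is $a_1\ne0$, a contradiction.

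In particular, the copies of $D$ are disjoint, so the labeling of $N$ is well defined. A homomorphic image of $M$ in $N$ meets at most $k$ copies. Their union is a direct sum of copies of $D$, which maps to $D$. Thus $M\hookrightarrow N$ implies $M\hookrightarrow D$.

*Forcing.* Take $m$ from the subspace Ramsey theorem for $d=\dim V_M$. Choose $n$ by (PHJ) with $A=\mathrm{Hom}(\mathbb F_2^m,E)$ and $t=2^{2^m}$. We identify $A^{[n]^k}$ with $\mathrm{Hom}(\mathbb F_2^m,U)$.

Let $f:U\to\{0,1\}$ extend the labels of $N$. Color each linear map $\Lambda:\mathbb F_2^m\to U$ by the function $f\circ\Lambda$. By (PHJ), there are $\Lambda$ and $\gamma$ with $f\circ(\Lambda+\iota_\gamma\circ B)=f\circ\Lambda$ for all $B\in A$. For $v\ne0$, the vector $Bv$ can be any element of $E$, so

$$f(\Lambda v+\iota_\gamma a)=f(\Lambda v)\qquad(v\ne0,\ a\in E). \tag{4.2}$$

Choose a $d$-dimensional subspace $W\le\mathbb F_2^m$ such that $f\circ\Lambda$ has a constant value $c$ on $W\setminus\{0\}$. Let $Q:V_M\to W$ be linear with kernel $V_{M_{1-c}}$. Let $P$ be a linear projection of $V_M$ onto $V_{M_{1-c}}$, regarded as a map into $E$. Put

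$$L=\Lambda\circ Q+\iota_\gamma\circ P.$$

If $x\in M_{1-c}$, then $Lx=\iota_\gamma x$ is an element of $N$ labeled $1-c$. If $x\in M_c$, then $Qx\ne0$ by (4.1), so $f(Lx)=c$ by (4.2). Hence $f$ contains $M$, and $N$ forces $M$.

*The graphic case.* Suppose $M$ comes from a labeled graph $G$. This time, take $m$ such that every two-coloring of the edges of $K_m$ has a monochromatic clique on $|V(G)|$ vertices. Choose $n$ by (PHJ) with $A=E^m$ and $t=2^{\binom m2}$, and define $N\subseteq U$ as before.

Let $\Gamma$ be the graph on $U$ in which $uu'$ is an edge when $u+u'\in N$, with the label of $u+u'$. The map $e_u\mapsto u$ gives $\Gamma\hookrightarrow N$. So $M\hookrightarrow\Gamma$ implies $M\hookrightarrow D$. It remains to show that $\Gamma$ forces $M$.

Let $u\mapsto p(u)$ be a placement of $\Gamma$ in a function $f$. Color $(u_1,\dots,u_m)\in U^m$ by the list $\big(f(p(u_i)+p(u_j))\big)_{i<j}$. By (PHJ) and then Ramsey's theorem, there are $u_1,\dots,u_m$, a nonempty $\gamma$, a set $I$ of $|V(G)|$ indices, and a value $c$ such that

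$$f\big(p(u_i+\iota_\gamma a)+p(u_j+\iota_\gamma a')\big)=c \tag{4.3}$$

for all distinct $i,j\in I$ and all $a,a'\in E$.

Consider the spanning subgraph of $G$ formed by the edges labeled $1-c$. Give each of its connected components its own index $i\in I$ and a root $\rho$. A vertex $v$ of that component satisfies $e_v+e_\rho\in V_{M_{1-c}}\subseteq E$. Place it at

$$p\big(u_i+\iota_\gamma(e_v+e_\rho)\big).$$

Each edge labeled $1-c$ corresponds to an edge of $\Gamma$ with the same label. By (4.1), each edge labeled $c$ joins different components, so it receives the value $c$ by (4.3). Thus $f$ contains $M$, and $\Gamma$ is the required graphic constraint. □

### 4.4 Consequences and Limits of the Classification

Labeled complete graphs and full linear matroids $\mathbb F_2^d\setminus\{0\}$ are singled out in [BGNX10] as the basic constraints from which the others are built.

**Corollary 4.5.** *A labeled complete graph or full linear matroid is exact if and only if its labeling is constant.*

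*Proof.* Constant labelings are exact by Theorem 1.4. A nonconstant labeling has a three-element circuit using both labels, which violates (4.1). □

The criterion can fail even for equality of properties, and even when both constraints are complete graphs.

**Proposition 4.6.** *Two labelings of $K_7$ define the same property and admit no homomorphism in either direction.*

*Proof.* Label the cycle $v_1\cdots v_5$ in $K_5$ by $1$ and the other edges by $0$. Duplicate $v_1$, and label the edge to its copy $v_1'$ by $1$. Then duplicate $v_j$, for $j=2$ or $j=3$, and label the edge to its copy $v_j'$ by $0$. Call the result $H_j$.

If $f(0)=1$, then $v_1'$ can be placed at the same point as $v_1$, so $f$ contains $H_j$ if and only if it contains $H_j-v_1'$. If $f(0)=0$, the same holds with $H_j-v_j'$. Up to isomorphism, neither smaller graph depends on $j$. Hence $\mathrm{Free}(H_2)=\mathrm{Free}(H_3)$.

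By Lemma 2.2, a homomorphism between labelings of $K_7$ is induced by a vertex permutation. But $H_2$ has eleven edges labeled $1$ and $H_3$ has ten. □

For a general range, padding shows that $M$ is exact whenever $M\hookrightarrow\bigoplus_{c\in\mathcal R}(M\setminus M_c)$. Theorem 1.4 is the converse in the Boolean case. Both parts of that hypothesis are needed.

**Proposition 4.7.** *The converse fails for every $q\ge3$ with two labels, and for $q=2$ with three labels.*

*Proof.* For $q\ge3$, let $M=\mathbb F\setminus\{0\}$, with exactly one element labeled $1$. Then $M\hookrightarrow N$ if and only if some line through the origin has all its nonzero points in $N$, exactly one of them labeled $1$. In particular, $M\not\hookrightarrow M_0\oplus M_1$. If $M\not\hookrightarrow N$, fill the unlabeled nonzero points of each line with ones if it already has a one, and with zeros otherwise. The result is $M$-free for either value at the origin, so $M$ is exact.

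Now let $q=2$ and $\mathcal R=\{0,1,2\}$. Take disjoint cliques of sizes $6,6,6,8,8,8$, with all edges labeled $2$. Let $s_1,\dots,s_6$ be the indicator vectors of their vertex sets, which we call *full vectors*. Add $s_1,s_2$ with label $0$ and $s_4,s_5$ with label $1$. Let $M$ be the image of this constraint modulo $s_1+\dots+s_6$.

In a partial or total labeling, call $y$ a *$j$-point* if $y=p_1+\dots+p_j$ with $p_a+p_b$ labeled $2$ for all $a\ne b$. A copy of $M$ amounts to $6$-points $y_1,y_2,y_3$ and $8$-points $y_4,y_5,y_6$ with sum zero, where $y_1,y_2$ are labeled $0$ and $y_4,y_5$ are labeled $1$.

Suppose $M\not\hookrightarrow N$. We complete $N$ without using the label $2$, so that the $j$-points do not change.

- If $N$ has no $6$-point labeled $0$, pad with ones.
- If $N$ has no $8$-point labeled $1$, pad with zeros.
- Otherwise no vector is both a $6$-point and an $8$-point, since we could then take $y_1=y_2$, $y_4=y_5$ and $y_3=y_6$. Give the unlabeled $6$-points the value $1$ and all other unlabeled points the value $0$. This creates no new $6$-point labeled $0$ and no new $8$-point labeled $1$.

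In each case the completion is $M$-free, so $M$ is exact.

Finally, suppose $M\hookrightarrow\bigoplus_c(M\setminus M_c)$. In the target, every three-element circuit labeled $2$ lies in one clique. By Lemma 2.2, each $j$-point with $j\in\{6,8\}$ is therefore a vector of weight $j$ in one clique. So all $y_i$ except possibly $y_3$ are full vectors. Since $y_3$ lies in one clique and in the span of the full vectors, it is full too. Three full vectors of size six and three of size eight cannot cancel in pairs. They must therefore be the six full vectors of one of the summands $M\setminus M_0$ and $M\setminus M_1$. That summand lacks one of the required labels, a contradiction. □

## 5 The Complexity of Comparing Matroid Freeness Properties

We now prove Theorem 1.5. Non-containment is in NEXP: guess a completion of $N$ and check all linear maps $V_M\to V_N$. For hardness we reduce from the following problem.

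**Theorem 5.1 (Oracle-3-satisfiability [BFL91]).** *The following problem is NEXP-complete. Given a Boolean formula $B(z,b_1,b_2,b_3,c_1,c_2,c_3)$, where $z$ is a bit string, $b_i\in\{0,1\}^s$ and $c_i\in\{0,1\}$, decide whether some $A:\{0,1\}^s\to\{0,1\}$ makes*

$$B(z,b_1,b_2,b_3,A(b_1),A(b_2),A(b_3))$$

*true for all $z,b_1,b_2,b_3$.*

Call such an $A$ a *satisfying oracle*. A completion of $N$ will store an oracle at unlabeled points, and a copy of $M$ will be an input on which that oracle fails.

### 5.1 Encoding the Oracle

Let $\xi_1,\dots,\xi_{3s+7}$ be independent vectors, specified below, and let $X$ be their span. For $b\in\{0,1\}^s$, put

$$\mathrm{enc}(b)=\xi_3+\dots+\xi_7+\sum_{i=1}^s b(i)\,(\xi_{3i+5}+\xi_{3i+6}+\xi_{3i+7}).$$

Define $T\subseteq X^6$ as follows. Each falsifying input of $B$ contributes the tuple $(a_1,\dots,a_6)$ given by

$$(a_i,a_{i+3})=\begin{cases}(\mathrm{enc}(b_i),\xi_2)&\text{if }c_i=1,\\ (\xi_1,\mathrm{enc}(b_i))&\text{if }c_i=0,\end{cases}\qquad i=1,2,3.$$

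If $f(\xi_1)=1$ and $f(\xi_2)=0$, then

$$f\circ\mathrm{enc}\text{ is a satisfying oracle}\iff\text{no tuple of }T\text{ has }f\text{-values }(1,1,1,0,0,0). \tag{5.1}$$

Using one variable per gate, we can construct in polynomial time a 3-CNF $\psi$ with distinguished variables $x_{k,j}$ such that

$$T=\Big\{\Big(\sum_jx_{k,j}\xi_j\Big)_{k=1}^6:\ x\text{ satisfies }\psi\Big\}.$$

Besides the symbols $\xi_j$, introduce a symbol $\eta_x$ for each variable $x$ of $\psi$. Also introduce a symbol $\zeta_{C,\alpha}$ for each clause $C$ and each assignment $\alpha$ to its variables that satisfies it.

The *base vertices* are two vertices $o,w$ and one further vertex for each symbol. The symbol with vertex $v$ denotes the vector $e_o+e_v$. The symbols are then independent, and every symbol and every sum of two distinct symbols has weight two.

A *network* is a graph in which each edge, called a *link*, carries a set $Y$ of weight-two vectors on the base vertices. A *solution* assigns a vector $p_a$ to each node so that $p_a+p_b\in Y$ on every link $ab$. A path of links through new nodes imposes membership in the sum of their sets. For distinct base vertices $u,v\ne w$,

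$$\{0,e_u+e_v\}=\{e_w+e_u\}+\{e_w+e_u,e_w+e_v\}.$$

Paths can therefore impose membership in any subspace spanned by listed symbols and sums of two symbols.

Our network has a root $*$, a node for each variable and each clause, and six output nodes $1,\dots,6$. We translate solutions so that $p_*=0$. Links and paths impose the following conditions.

1. For each variable $x$, we require $p_x\in\{0,\eta_x\}$.
2. For each clause $C$, we require $p_C\in\{\zeta_{C,\alpha}\}_\alpha$. For each variable $x$ of $C$, we require $p_C+p_x\in\{\zeta_{C,\alpha}+\alpha(x)\eta_x\}_\alpha$.
3. For each output $k$, we require $p_k\in X$. For each $j$, with $x=x_{k,j}$, we require
$$p_k+p_x\in\mathrm{span}\big(\{\xi_j+\eta_x\}\cup\{\xi_i:i\ne j\}\big).$$

The first condition specifies a truth assignment. By independence of the symbols, the second can be met exactly when this assignment satisfies $\psi$. The third says that the coefficient of $\xi_j$ in $p_k$ is the value of $x_{k,j}$. Hence the output tuples of the solutions are exactly the tuples of $T$.

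### 5.2 From Networks to Graphic Constraints

For $\ell\ge20$, the gadget $G_\ell$ has *inner vertices* $\mathbb Z_\ell$, adjacent when their cyclic distance is between one and four. It also has two *terminals*, one adjacent to $0,1,2,3$ and the other adjacent to $4,5,6,7$. Label all these edges $1$. Label every other pair $0$, except for the pair of terminals, which is left out.

Number the links, let $Y_i$ be the set on link $i$, and put $\ell_i=20+i$.

- To form $M$, replace link $i$ by a copy of $G_{\ell_i}$ whose terminals are the ends of the link. Add edges from $*$ to the six outputs, labeled $1,1,1,0,0,0$.
- To form $N$, start from the base vertices. For each $i$ and each $e_u+e_v\in Y_i$, attach a copy of $G_{\ell_i}$ with terminals $u,v$ and new inner vertices. Label the pair $\xi_1$ by $1$, and label all remaining pairs, including $\xi_2$, by $0$.

Both constraints can be built in polynomial time, $M$ is graphic, and $N$ is a labeled complete graph. Let $U$ be the binary vector space with one coordinate for each vertex of $N$.

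**Lemma 5.2.** *The formula $B$ has a satisfying oracle if and only if some $M$-free function on $U$ extends the labeling of $N$.*

*Proof.* Suppose $f$ is such a function. Whenever $p_a+p_b\in Y_i$, a translate of the corresponding gadget in $N$ gives a placement of $G_{\ell_i}$ with its terminals at $p_a$ and $p_b$. So every solution of the network extends to a placement of all gadgets of $M$. Since $f$ is $M$-free, no tuple of $T$ has values $(1,1,1,0,0,0)$. By (5.1), $f\circ\mathrm{enc}$ is a satisfying oracle.

Conversely, let $A$ be a satisfying oracle. Let $f$ equal $1$ on the edges of $N$ labeled $1$ and on the points $\mathrm{enc}(b)$ with $A(b)=1$, and let it equal $0$ elsewhere. Every encoding has weight at least five, so $f$ extends the labeling of $N$.

We claim that in every placement $p$ of $G_{\ell_i}$ in $f$, the sum of the two terminal positions lies in $Y_i$. Given the claim, a placement of $M$ yields a solution of the network whose outputs have values $(1,1,1,0,0,0)$. This contradicts (5.1), so $f$ is $M$-free.

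To prove the claim, first note that no encoding belongs to three points of the support of $f$ with sum zero. Such points are distinct because $f(0)=0$. An encoding is too heavy to be a sum of two edges. The sum of two distinct encodings has weight at least three, so it is not an edge. A sum of three encodings has nonzero $\xi_3$-coefficient.

Every $1$-edge of the gadget lies in a triangle of $1$-edges, so it is sent to a $1$-edge of $N$. Consider the five-vertex cliques formed by five consecutive inner vertices, or by a terminal and its four neighbors. They cover all $1$-edges of the gadget, and any two are joined by a chain of such cliques in which consecutive ones share at least three vertices. Lemma 2.2 therefore gives a single vector $z$ and a vertex map $\phi$ with

$$p_v=z+e_{\phi(v)}$$

for all gadget vertices $v$. The map $\phi$ preserves $1$-edges.

It is also injective. Vertices joined by a $1$-edge have different positions because $f(0)=0$. For any other two vertices, some inner vertex is joined to them by edges with different labels.

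In $N$, every triangle of $1$-edges contains an inner vertex, and all $1$-neighbors of an inner vertex lie in its own gadget. Following the chains of cliques, the whole image of $\phi$ lies in one gadget of $N$, say a copy of $G_{\ell_j}$.

A terminal has at most five $1$-neighbors in that copy, so $\phi$ sends inner vertices to inner vertices. The two inner graphs are connected and $8$-regular, so an injective homomorphism between them is surjective. Hence $\ell_i=\ell_j$ and $i=j$. By injectivity, the terminals are sent to the two terminals of the copy, and their sum lies in $Y_i$. □

*Proof of Theorem 1.5.* By Lemma 5.2 and Observation 2.1, $B$ has a satisfying oracle exactly when $\mathrm{Free}(M)\not\subseteq\mathrm{Free}(N)$. So containment is coNEXP-complete.

Equality is the conjunction of two containments, so it is in coNEXP. It is coNEXP-hard because $\mathrm{Free}(M\oplus N)=\mathrm{Free}(N)$ if and only if $\mathrm{Free}(M)\subseteq\mathrm{Free}(N)$.

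If either problem were in NP, we would have $\mathrm{NEXP}\subseteq\mathrm{coNP}\subseteq\mathrm{coNEXP}\subseteq\mathrm{NP}$. This contradicts the nondeterministic time hierarchy theorem. □

## 6 Concluding Remarks

The two parts of the dichotomy theorems in [BGNX10] have different scopes. The alternative between containment and constant separation holds for all matroid freeness properties. In the Boolean case, the homomorphism criterion holds against all constraints only for those homomorphically equivalent to a direct sum of an all-zeros constraint and an all-ones constraint.

Two questions remain. First, we have not classified exact constraints over larger fields or ranges, and Proposition 4.7 shows that the answer must take a different form. Second, our hardness proof makes only $N$ a complete graph. We do not know the complexity of containment when both constraints are complete graphs, although Proposition 4.6 shows that homomorphisms do not decide it.
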